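\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cW}{{\cal W}}
\newcommand{\tL}{\mathsf{L}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\bL}{\bar{\mathsf{L}}}
\newcommand{\bA}{\bar{\mathsf{A}}}
\newcommand{\bB}{\bar{\mathsf{B}}}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\begin{center}
{\LARGE\bf Low scale supersymmetry breaking\\[4pt] to all orders and its LHC couplings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We construct the irreducible effective Lagrangian of the MSSM coupled to a goldstino superfield, to all orders in $\epsilon=m/M$. Here $m$ is the soft scale, $\sqrt f$ the scale of supersymmetry breaking and $M=f/m$. Each independent operator of dimension $\delta$, made of MSSM fields and undifferentiated sgoldstinos, has its own coefficient of size $m^\nu/M^{\delta-4+\nu}$. The exponent $\nu=0,1,2$ is read off from the position of the operator in a free superconformal multiplet. Order $\epsilon^N$ requires superfield operators of dimension up to $N+6$, so a truncation at dimension six is incomplete already at first order. We list all operators through second order. There are 924 new real parameters at first order and 8632 at second order, of which 618 lie outside the two-derivative theory. We show that the tree-level relation between goldstino couplings and mass splittings has no first-order correction. The sgoldstino widths into gluons do have one, but it cancels in a sum rule.
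\end{abstract}

\tableofcontents

\section{Introduction}

The soft terms of the minimal supersymmetric Standard Model (MSSM) are what remains of a supersymmetry (SUSY) breaking sector when its scale $\sqrt f$ is sent to infinity at a fixed superpartner mass $m$. This limit is inaccurate if $\sqrt f$ is only a few times $m$. The goldstino $G$ and the sgoldstino $x$ then couple appreciably to matter, and the couplings among the MSSM fields depart from their supersymmetric values. Both effects are described by a chiral superfield $X$, coupled to the MSSM by operators suppressed by $M=f/m$ \cite{BFZ,BCEN,KS,nlMSSM}. The expansion parameter is
\be
\epsilon=\frac mM=\frac{m^2}{f}\ .
\ee

Several parts of this expansion are known. The two-derivative Lagrangian, with arbitrary dependence on $X$, was studied in \cite{BCEN}. Superfield origins for the renormalizable SUSY breaking couplings were tabulated in \cite{Martin,Polonsky}, and higher-dimensional MSSM operators were listed in \cite{PW,MSSM5}. Dudas, Petersson and Tziveloglou \cite{DPT} allowed for superderivatives and reduced the operators of dimension at most six. They found corrections to the MSSM couplings in powers $(m/\sqrt f)^n$, and argued that these also affect the relation between goldstino couplings and soft terms. More recently, operators of any dimension have been counted and constructed for unbroken SUSY \cite{DMW}, and constrained superfields have been used to embed non-supersymmetric operators in superspace \cite{CFL}.

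These results do not determine which terms are needed at a given order in $\epsilon$. The auxiliary field of $X$ has the large expectation value $mM$, so the dimension of an operator does not fix its order. A basis for the unbroken theory does not settle the matter either, since the leading terms of its elements can cancel against each other.

Here we solve this problem at every order. We find a complete and irreducible basis of superfield operators in which a component operator $\cB$ of dimension $\delta$ appears as
\be\label{intro}
c\,\frac{m^\nu}{M^{\delta-4+\nu}}\,\cB\ ,\qquad
\nu=\begin{cases}0&\text{if $\cB$ is supersymmetric,}\\ 1&\text{if not, but $\cB$ is chiral or antichiral,}\\ 2&\text{otherwise.}\end{cases}
\ee
It is familiar that one or two spurions generate such terms. Our result is that they are all independent and that only two further families exist. One affects the MSSM couplings solely through the gauge and Yukawa interactions. The other describes derivative couplings of the goldstino multiplet and starts at third order. The method combines the description of operator bases by conformal primaries \cite{HLMM} with the classification of superconformal multiplets and their deformations \cite{CDI}.

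In section \ref{framework} we set up the power counting and recall the multiplets. In section \ref{action} we state and derive the result. Section \ref{pheno} gives the size of the corrections to the MSSM couplings, the explicit Lagrangian, and its consequences for Higgs and sgoldstino couplings. Section \ref{GT} deals with the goldstino couplings. Two steps of the reduction and the second-order list are in the appendices.

\section{Theoretical framework: Power counting and multiplets}\label{framework}

\subsection{Coupling the goldstino superfield to the MSSM}

We write $[\;]_F$ and $[\;]_D$ for $\int d^2\theta$ and $\int d^4\theta$. The derivatives $D_\alpha$ and $\partial$ are gauge covariant, factors of $e^V$ are implicit, and $D^2\theta^2=1$. We denote any MSSM chiral superfield by $\Phi$ and any field strength by $W_\alpha$, and we set $X=x+\sqrt2\,\theta G+\theta^2F_X$. The starting point is
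\be\label{L0}
\cL_0=\cL_{\rm SUSY}+[\bar XX]_D+\big([fX]_F+\hc\big)\ ,
\ee
where $\cL_{\rm SUSY}$ is the supersymmetric part of the MSSM, with superpotential $\cW$ and $\mu=O(m)$. To this we add any series
\be\label{L}
\cL=\cL_0+\sum c\,\frac{m^a}{M^{p}}\,\cL_d\ ,\qquad a\ge0\ ,\quad p=d-4+a\ge1\ .
\ee
Each $\cL_d$ has dimension $d$. It is either the $D$-term of a gauge invariant polynomial in the superfields and their covariant derivatives, or the $F$-term of a gauge invariant polynomial in $X$, $\Phi$ and $W_\alpha$. We assume that baryon and lepton number are conserved, but make no assumption about flavor.

Following \cite{DPT}, we distinguish two cases.

i) $X$ is unconstrained and the sgoldstino propagates. This is the case (\ref{L}), and it is meant unless we say otherwise.

ii) $X^2=0$, and the interactions are built from $(m/f)X$ and a cutoff $\Lambda$. We return to this case in section \ref{size}.

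To expand, we write $X=\hat X-f\theta^2$ and put $f=mM$. A term is \emph{of order $N$} if its component expansion starts at $M^{-N}$ for fixed $m$. Its effects are then of relative size $\epsilon^N$ when energies and Higgs expectation values are of order $m$. If the expansion of $\cL_d$ has degree $\nu$ in $f$, its order is
\be\label{order}
N=d-4+a-\nu\ .
\ee

\subsection{The operators of the free MSSM}\label{free}

Switch off the gauge couplings and $\cW$, and leave out $X$. Let $\cR$ be the space of gauge invariant polynomials in the superfields, modulo the free equations of motion. It is built from
\be\label{letters}
\Phi\ ,\quad D_\alpha\Phi\ ,\quad W_\alpha\ ,\quad D_{(\alpha}W_{\beta)}\ ,
\ee
their conjugates, and their spacetime derivatives with all dotted and all undotted indices symmetrized. As the operator space of a free superconformal theory, $\cR$ is a direct sum of unitary irreducible multiplets. We use the following facts about them \cite{CDI}.

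A multiplet is spanned by the operators $\partial^r\bar D^sD^t\cO$. The superprimary $\cO$ has spin $(j,\bar j)$, dimension $\Delta$ and charge $R$, where $R(\Phi)=2/3$, $R(W_\alpha)=1$ and $R(D_\alpha)=-1$. With $\tau=\Delta+\frac32R$, the \emph{left type} of the multiplet is one of
\be\label{types}
\begin{array}{lll}
\tL: & \tau>2+2j\ , & \text{no constraint,}\\
\tA: & \tau=2+2j\ , & D^\alpha\cO_{\alpha\cdots}=0\ \ (j>0)\ \text{ or }\ D^2\cO=0\ \ (j=0)\ ,\\
\tB: & \tau=j=0\ , & D_\alpha\cO=0\ .
\end{array}
\ee
The \emph{right type} $\bL$, $\bA$ or $\bB$ is defined in the same way by $\bar\tau=\Delta-\frac32R$, $\bar j$ and $\bar D$. The conformal primaries form a basis of $\cR$ modulo total derivatives. Up to total derivatives, they are obtained by applying to $\cO$ one of $1,D,D^2$ and one of $1,\bar D,\bar D^2$, omitting what the constraints remove.

For a Lorentz scalar, the left factor must therefore be one of
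\be\label{U}
\cU=\cO\quad(j=0)\ ,\qquad \cU=D^2\cO\quad(j=0,\ \tL)\ ,\qquad \cU=D^\alpha\cO_\alpha\quad(j=\tfrac12,\ \tL)\ ,
\ee
and likewise on the right. We call the resulting scalars, including the identity, the \emph{basis operators} $\cB$.

The scalar superprimaries of right type $\bB$ are the polynomials in $\Phi$ and $W_\alpha$, which we denote by $w$. The MSSM has no singlet, so every $w\ne1$ has left type $\tL$. We single out two kinds of basis operators.
\begin{itemize}
\item The \emph{chiral} ones are $w$, and $\bar D^2\cU$ for multiplets of right type $\bL$ with $\bar j=0$. Their conjugates are \emph{antichiral}.
\item The \emph{supersymmetric} ones are $D^2w$, $\bar D^2\bar w$, and $D^2\bar D^2\cO$ for a scalar $\cO$ of type $\tL\bL$.
\end{itemize}
In the interacting theory we represent each superprimary by a fixed covariant expression and apply the covariant derivatives to it. The chiral basis operators are then exactly chiral, also off shell.

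\section{Effective action to all orders}\label{action}

Consider the monomials $x^k\bar x^l\cB$ other than the constant, and let $\delta$ be their dimension. We assign to each of them a number $\nu$:
\be\label{nu}
\begin{array}{ll}
\nu=0 & \text{if $k=l=0$ and $\cB$ is supersymmetric;}\\
\nu=1 & \text{if not, but $l=0$ and $\cB$ is chiral, or $k=0$ and $\cB$ is antichiral;}\\
\nu=2 & \text{in all other cases.}
\end{array}
\ee
To each monomial corresponds one superfield operator, of dimension $d=\delta+2\nu$:
\be\label{families}
\begin{array}{cclll}
 & \nu & \text{operator} & & \text{highest term in $f$}\\[2pt]
\text{I} & 0 & [w]_F\ ,\ \ [\cO]_D & & \cB\\[2pt]
\text{II} & 1 & [X^{k+1}\cB]_F & & -(k+1)\,f\,x^k\cB\\[2pt]
\text{III} & 2 & [X^{k+1}\bar X^{l+1}\cB]_D & & (k+1)(l+1)\,f^2\,x^k\bar x^l\cB
\end{array}
\ee
Conjugates are understood throughout. The last column follows from $X^n=\hat X^n-nf\theta^2\hat X^{n-1}$. There are two more families. The first is
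\be\label{IV}
\text{IV}:\qquad [X\,D^\alpha\cO_\alpha]_D\ ,\qquad \cO_\alpha\ \text{of type }\tL\bA\text{ and spin }(\tfrac12,0)\ .
\ee
The second contains the derivative couplings of the goldstino multiplet,
\be\label{V}
\text{V}:\qquad [X^n\bar X^{\bar n}\cY]_D\ ,\qquad [X^{n+2}\,\cU]_D\ ,\qquad [X^n\,\partial X\!\cdot\!\partial X\,w]_F\ ,
\ee
with $n,\bar n\ge0$ and $w\neq1$. Here $\cY$ is built from the MSSM superfields and from $\partial^rX$, $\partial^rDX$ and their conjugates with $r\ge1$, and contains at least one of the latter. In the second term, $\cU$ is $D^2\cO$ or $D^\alpha\cO_\alpha$ in a multiplet of type $\tL\bA$ with $\bar j=0$.

Our main result consists of three statements.

\medskip\noindent
{\bf (a) Completeness.} Superfield redefinitions bring every Lagrangian (\ref{L}) to $\cL_0$ plus operators of the families I--V, with coefficients of the form (\ref{L}).

\smallskip\noindent
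{\bf (b) Irreducibility.} All the operators I--IV, together with a subset of V, form a basis. No combination of its elements of a given dimension becomes a total derivative on the free massless equations of motion.

\smallskip\noindent
{\bf (c) Order.} For $a=0$, the operators I--III have order $\delta-4+\nu$ and the operators IV have order $d-5$. The subset of V can be chosen to have order at least three. The Lagrangian through order $N$ involves only dimensions $d\le N+6$, and this bound is attained for every $N\geq0$.

\subsection{Removing the redundant operators}

During the reduction we treat $f$ and $m$ as independent. We go through the Lagrangian by increasing power $p$ of $1/M$. The finitely many terms at each $p$ are taken by decreasing dimension and, at equal dimension, by increasing number of superfields. We write $\simeq$ for equality up to total derivatives, field redefinitions, and terms that come later in this ordering. Field redefinitions leave the S-matrix unchanged \cite{Arzt}.

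The equations of motion of $\cL_0$ are
\be
\bar D^2\bar X=-f\ ,\qquad \bar D^2\bar\Phi=-\partial\cW/\partial\Phi\ ,\qquad D^\alpha W^a_\alpha\propto\bar\Phi\, T^a\Phi\ .
\ee
A $D$-term containing one of the left-hand sides, possibly differentiated, is removed by a shift of $X$, $\Phi$ or $V$ proportional to $M^{-p}$. What remains has lower dimension, more superfields, or larger $p$. The gauge curvature terms that arise when covariant derivatives are reordered also have more superfields. Under $\simeq$, the integrand of a $D$-term can therefore be treated as an operator of the free massless theory.

The $F$-terms $[X^nw]_F$ already belong to I, II or $\cL_0$. We reduce the $D$-terms in four steps.

\medskip\noindent
\emph{Step 1: spinor derivatives of $X$.} On the free equations of motion,
\be
X^nD_\alpha X\propto D_\alpha X^{n+1}\ ,\qquad X^nD^\alpha X\,D_\alpha X\propto D^2X^{n+2}\ .
\ee
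We use the conjugate identities to integrate by parts every factor $\bar D\bar X$ that carries no spacetime derivative. We then do the same for $DX$. Acting with $D$ on the remaining factors produces neither $DX$ nor $\bar D\bar X$ without a spacetime derivative. Every $D$-term is thus reduced to terms of the first kind in (\ref{V}) and to terms
\be\label{step1}
[X^n\bar X^{\bar n}\,{\cal K}]_D\ ,\qquad {\cal K}\in\cR\ .
\ee
If $\cal K$ is a total derivative, one more integration by parts puts (\ref{step1}) in family V or makes it vanish.

\medskip\noindent
\emph{Step 2: $n=\bar n=0$.} Only scalar superprimaries contribute, since all other operators are derivatives. Those of type $\tL\bL$ are in family I. Those of type $\tB$ or $\bB$ give total derivatives. In appendix \ref{appA} we show that
\be\label{short}
[X^n\cO]_D\simeq0\qquad\text{for all $n\ge0$, if $\cO$ is a scalar superprimary of right type $\bA$.}
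\ee
This and its conjugate remove the rest.

\medskip\noindent
\emph{Step 3: $n\ge1$, $\bar n=0$.} Expand $\cal K$ in the operators $\partial^r\bar D^sD^t\cO$. Terms with $r\ge1$ belong to V, and terms with $s\ge1$ drop out because $X$ is chiral. What is left is ${\cal K}=\cU$, as in (\ref{U}), in a multiplet with $\bar j=0$. The equation of motion of $X$ gives
\be\label{n1}
[XD^2\cO]_D=[\cO\,D^2X]_D\simeq0\ ,\qquad [X\bar w]_D=[\bar w\,D^2X]_{\bar F}\simeq0\ .
\ee
We now distinguish the three right types.
\begin{itemize}
\item Type $\bL$. Here $[X^n\cU]_D=[X^n\bar D^2\cU]_F$. This is in family II unless $n=1$ and $\bar D^2\cU$ is supersymmetric. These exceptions are exactly the two cases (\ref{n1}).
\item Type $\bA$. The case $\cU=\cO$ is removed by (\ref{short}). For $n=1$, $\cU=D^2\cO$ is removed by (\ref{n1}), and $\cU=D^\alpha\cO_\alpha$ gives family IV. For $n\ge2$ both are in V.
\item Type $\bB$. For $\cU=w$ or $D^\alpha w_\alpha$, with $w_\alpha$ a chiral spinor, we have $\bar D^2\cU=0$ and the term vanishes. For $\cU=D^2w$ it is proportional to $[w\,\Box X^n]_F$. By the equation of motion of $X$, this reduces to zero for $n=1$ and to the last term of (\ref{V}) for $n\ge2$.
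\end{itemize}
The case $n=0$, $\bar n\ge1$ is the conjugate.

\medskip\noindent
\emph{Step 4: $n,\bar n\ge1$.} Up to family V, we may take ${\cal K}=\cB$. The term is in family III unless $\bar n=1$ and $\cB$ is chiral, or the conjugate. In that case
\be
[X^n\bar X\cB]_D=[X^n\cB\,\bar D^2\bar X]_F\simeq0\ .
\ee

\medskip
The reduction produces coefficients $f^bm^a/M^{d-4+2b+a}$. For $f=mM$ these equal $m^{a+b}/M^{d-4+a+b}$, which is again of the form (\ref{L}). Only finitely many of them contribute at each order. Corrections to the linear term are absorbed in $f$. This proves (a).

None of the operators I--V contains $DX$ or $D^2X$ without a spacetime derivative. Each therefore has degree at most two in $f$, one power coming from $X^n$ and one from $\bar X^{\bar n}$. Equation (\ref{order}) gives the orders in (c) and the bound $d\le N+6$, which is attained by $[X^{N+1}\bar X\bar H_1H_1]_D$. In appendix \ref{appA} we eliminate the few operators of family V that have order two. This proves (c).

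\subsection{Independence of the remaining operators}

Switch off the gauge couplings and $\cW$, but keep $f$. Consider free solutions with $G=0$ and constant $x$. On these, the families IV and V vanish up to total derivatives. For the terms without an explicit $\partial X$, the reason is that $\bar D^2\cU$ is a total derivative in a multiplet of right type $\bA$.

Suppose that a combination of the operators I--V, with coefficients polynomial in $f$, is a total derivative on shell. If it contained any of I--III, the highest power of $f$ among their contributions would multiply a nontrivial combination of the monomials $x^k\bar x^l\cB$. This cannot be a total derivative for all constant $x$, because the $\cB$ are independent modulo total derivatives. The coefficients of I--III therefore vanish.

Now let $\cal A$ be a combination of operators I--IV of dimension $d$, with ${\cal A}\simeq0$. In the free theory this means that, on shell, $\cal A$ equals $f$ times a combination of operators I--V of lower dimension. By the previous paragraph, $\cal A$ contains only family IV. At $f=0$, its part linear in $x$ is
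\be\label{xV}
x\,D^2\bar D^2D^\alpha\cO_\alpha\ \propto\ x\,\partial^{\alpha\dot\alpha}V_{\alpha\dot\alpha}\ ,\qquad V_{\alpha\dot\alpha}=D^2\bar D_{\dot\alpha}\cO_\alpha\ ,
\ee
where we used $\bar D^2\cO_\alpha=0$.

Integration by parts moves all derivatives off $x$, and the only relation left is $\Box x=0$. Hence $x\,{\cal K}$ is a total derivative on shell only if ${\cal K}\in\Box\cR$. In a multiplet of type $\tL\bA$, the operator $V$ is a nonzero conformal primary plus descendants. That primary has dimension at least five and is not conserved. Its divergence is a nonzero descendant of level one, whereas $\Box\cR$ contains only levels two and higher. So (\ref{xV}) is not a total derivative unless $\cO_\alpha=0$, and ${\cal A}=0$.

The operators I--IV are thus independent modulo $\simeq$. Since I--V span, we can complete them to a basis with elements of V.

It remains to check that $\simeq$ accounts for every on-shell relation. Apply Step 2 with $X$ counted among the matter fields. Any term with $d>2$ is then reduced to the operators $[w]_F$, their conjugates, and $[\cO]_D$ with $\cO$ of type $\tL\bL$. On shell these are distinct conformal primaries. A term that is a total derivative on shell is therefore $\simeq0$. This proves (b).

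\medskip
We add four comments.

1) As is usual for an operator basis, we have not divided by constant flavor rotations and rephasings, or by a constant shift of $X$. These can remove finitely many parameters.

2) The only term of negative order that the reduction can produce is $m[X^2]_F$. It is a sgoldstino tadpole $m^2Mx$, and is absent when we expand about a vacuum with $\langle x\rangle\ll M$. We assume this from now on.

3) The operator $D^\alpha w_\alpha$ is annihilated by $\bar D$ up to a total derivative. It nevertheless has $\nu=2$, because $D_\alpha X$ is not chiral. The simplest example, in models with adjoint matter, is the Dirac gaugino mass \cite{Martin,FNW}.

4) Family IV gives the one exception to comment 3. Its term linear in $f$ is $-fD^\alpha\bar D^2\cO_\alpha$, up to a total derivative. This vanishes in the free theory but not in the interacting one. For instance, $\cO_\alpha=W^Y_\alpha\,\bar\Phi T\Phi$, with $W^Y_\alpha$ the hypercharge field strength and $T$ a flavor matrix, gives $\bar D^2\cO_\alpha=-W^Y_\alpha\,(T\Phi)\cdot\partial\cW/\partial\Phi$. For chiral spinors $w_\alpha$ of this form, $D^\alpha w_\alpha$ can appear with a single power of $m$.

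\section{Phenomenological effects}\label{pheno}

\subsection{Size of the corrections to the MSSM couplings}\label{size}

Fix all coefficients of order below $N\geq1$, vary those of order $N$, and set $x=G=0$. At order $M^{-N}$ the auxiliary fields can be given their zeroth-order values, so that $\hat X=0$. Family V and the operators with $k>0$ or $l>0$ then vanish. The most general change of the Lagrangian at this order is
\be\label{var}
\delta\cL=\frac1{M^N}\Big[{\cal S}_{N+4}+m\big({\cal C}_{N+3}+D^\alpha\bar D^2\cO_\alpha+\hc\big)+m^2\,\cB_{N+2}+m^3\,\cB_{N+1}+\cdots\Big]\ .
\ee
Subscripts denote dimensions. The term $\cal S$ is any supersymmetric operator, $\cal C$ is any chiral one, $\cO_\alpha$ is as in (\ref{IV}), and the $\cB$ are arbitrary. This is the precise meaning of (\ref{intro}). Any larger contribution to a given coupling is fixed by coefficients of lower order, or is part of one of the other operators in (\ref{var}).

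A dimensionless coupling can thus be corrected independently at order $\epsilon^\nu$ and no earlier, so the leading power in the expansion of \cite{DPT} is $n=2\nu$. At first order, the only independent SUSY breaking corrections of this kind are the holomorphic quartics and the wrong-Higgs Yukawa couplings. The gaugino Yukawa couplings, and the quartics $|h_1|^4$, $|h_2|^4$, $|h_1|^2|h_2|^2$ and $|h_1h_2|^2$, keep their MSSM values until second order. In the Higgs sector this reproduces the first-order pattern of \cite{DST}.

The rule applies equally to higher-dimensional couplings. For example, the higgsino dipole moments are the operators $D^2[(H_1D^\alpha H_2-D^\alpha H_1\,H_2)W_\alpha]$. They are antichiral and have coefficients of size $m/M^2$.

The same conclusions hold in case ii). At $G=0$ the constraint gives $X=F_X\theta^2$, and for $F_X=-f$ we have $(m/f)X=-m\theta^2$. This is the value of $X/M$ in case i) at $\hat X=0$. Redefinitions of $X$ entered the reduction only to replace $D^2X$ by $-f$, which is now an identity. Hence (\ref{var}) holds with $M\to\Lambda$. The additional terms that come from eliminating $F_X+f$ all carry a factor $(m/f)^2$, and include those of \cite{nlMSSM}. For $\Lambda\sim\sqrt f$ the leading power is $n=\nu$.

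\subsection{The Lagrangian through second order}

Table \ref{tab1} lists the superprimaries that contribute through second order. It is derived in appendix \ref{appB}.

\begin{table}[t]
\centering
\begin{tabular}{ccclc}
\hline
symbol & type & $\Delta$ & operators & number\\
\hline
$w_2$ & $\tL\bB$ & 2 & $H_1H_2$ & 1\\
$w_3$ & $\tL\bB$ & 3 & $H_2QU^c,\ H_1QD^c,\ H_1LE^c,\ W^\alpha W_\alpha$ & $27+3$\\
$w_4$ & $\tL\bB$ & 4 & $(H_1H_2)^2,\ QU^cQD^c,\ QU^cLE^c$ & $1+81+81$\\
$w_5$ & $\tL\bB$ & 5 & $w_2w_3,\ (H_1\sigma^aH_2)W^{a\alpha}W^Y_\alpha$ & $30+1$\\
$J$ & $\tA\bA$ & 2 & $\bar\Phi\Phi$ & 47\\
$a_3$ & $\tL\bA$ & 3 & $\bar H_1QU^c,\ \bar H_2QD^c,\ \bar H_2LE^c$ & 27\\
$a_4$ & $\tL\bA$ & 4 & $\bar\Phi\Phi\Phi\Phi,\ (H_1D^\alpha H_2-D^\alpha H_1\,H_2)W_\alpha$ & $65+2$\\
$\cO_4$ & $\tL\bL$ & 4 & $\bar\Phi\bar\Phi\Phi\Phi$ & 1705\\
$w_\alpha$ & $\tL\bB$ & $7/2$ & $H_1H_2W_\alpha$ & 2\\
$a_\alpha$ & $\tL\bA$ & $7/2$ & $\bar\Phi W_\alpha\Phi,\ \Phi\Phi D_\alpha\Phi$ & $94+54$\\
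\hline
\end{tabular}
\caption{\small Superprimaries for three generations. The sets $J$ and $\cO_4$ are closed under conjugation. The conjugates of the others are to be added.}\label{tab1}
\end{table}

In the following, each term stands for a sum with independent coefficients, and conjugates are understood. At zeroth order we find the soft terms and a cubic sgoldstino potential,
\be\label{Lzero}
\frac{m^2}M[X^2]_F+\frac mM[X^3+Xw_2]_F+\frac1M[X^4+X^2w_2+Xw_3]_F+\frac1{M^2}[X\bar X(X\bar X+J)]_D\ .
\ee
The operators that first appear at order one are
\begin{align}\label{Lone}
&\frac1M[w_4]_F+\frac1{M^2}[Xw_4+X^2w_3+X^3w_2+X^5]_F+\frac1{M^2}[X\bar a_3+X^2\bar w_2]_D\nonumber\\
&\quad+\frac1{M^3}\big[X\bar X\,(a_3+XJ+X\bar w_2+X^2\bar X)\big]_D\ .
\end{align}
They have $163+195+28+76=462$ complex coefficients. The 76 in the second line multiply operators of dimension seven. At second order there are 8632 further real parameters, listed in table \ref{tab2}.

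Every term in (\ref{Lzero}) and (\ref{Lone}) is part of a K\"ahler potential, a superpotential or a gauge kinetic function. The two-derivative description used in \cite{BCEN} is therefore complete through first order. It fails at second order, where it misses 618 real parameters.

If one truncates by dimension instead, the basis has 390 real parameters at $d=5$ and 2261 at $d=6$. This corrects the dimension-six list of \cite{DPT} in two ways. The operators $[\bar\Phi\Phi H_1H_2]_D$ kept there are redundant by (\ref{short}). The operator $[\bar H_1\bar D^cH_2U^c]_D$, which couples the $W$ boson to right-handed quarks, has to be added, and so does the last entry of $w_5$, which appears in \cite{BCEN}.

\subsection{Higgs and sgoldstino couplings to gauge bosons}

Ref.~\cite{DPT} obtains the couplings $h\gamma\gamma$, $hZ\gamma$ and $hgg$ from sgoldstino--Higgs mixing, with a mixing term fixed by $\mu$ and the soft terms. That term is a trilinear coupling of size $m^2/M$. The second line of (\ref{Lone}) contains
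\be
\frac{c_i}{M^3}[X^2\bar X\bar H_iH_i]_D=2c_i\,\frac{m^2}M\,x\,|h_i|^2+\cdots\ ,
\ee
which has the same size and a free coefficient. The overall magnitude of the mixing contribution is therefore not determined by the soft terms. The ratios of its three components are still fixed by the gaugino masses. The four operators $H_1H_2WW$ in $w_5$ contribute at the same order, however, and make the three Higgs couplings independent.

The sgoldstino couplings are more constrained. Write the coupling of the scalars to gluons as $\frac14Z\,[W^\alpha W_\alpha]_F+\hc$, with $x$ measured from its vacuum value. The operators (\ref{Lzero}) and (\ref{Lone}) give a holomorphic $Z(x)$, whose derivative also fixes the gluino mass $M_3$. The K\"ahler metric and the ratio $|F_X|/f$ differ from one only at second order.

Only two operators in table \ref{tab2} couple a scalar to two gluons at second order. One is $[H_1H_2W^\alpha W_\alpha]_F$. The other lies outside the two-derivative theory:
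\be
\frac\kappa{4M^3}[\bar X^2W^\alpha W_\alpha]_D=-\frac{\kappa f}{2M^3}\,\bar x\,[W^\alpha W_\alpha]_F+\cdots\ .
\ee
Up to relative corrections of order $\epsilon^2$, we obtain
\be
Z=1+\frac2f\,(M_3\,x+\beta\,\bar x)+\frac{c}{M^2}\,h_1h_2\ ,\qquad \beta=-\kappa\,m\,\epsilon\ .
\ee

A real scalar $\varphi$ has the tree-level width $\Gamma(\varphi\to gg)=m_\varphi^3\,|\partial Z/\partial\varphi|^2/8\pi$. If $x=(S+iP)/\sqrt2$ defines mass eigenstates, then
\be
\frac{\Gamma(S\to gg)}{m_S^3}=\frac{|M_3+\beta|^2}{4\pi f^2}\ ,\qquad \frac{\Gamma(P\to gg)}{m_P^3}=\frac{|M_3-\beta|^2}{4\pi f^2}\ .
\ee
The standard widths \cite{PRZ} thus receive first-order corrections of opposite sign. The sum of $|\partial Z/\partial\varphi|^2$ over an orthonormal basis of real scalars does not depend on the basis, and the terms in $\beta$ and $c$ enter it only quadratically. For any mixing with the Higgs bosons, the neutral spin-zero states therefore satisfy
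\be\label{sumrule}
\sum_\varphi\frac{\Gamma(\varphi\to gg)}{m_\varphi^3}=\frac{|M_3|^2}{2\pi f^2}\,\big(1+O(\epsilon^2)\big)\ .
\ee
This is a tree-level relation, to which the quark and squark loops must be added. It allows $f$ to be extracted without a first-order uncertainty from unknown operators.

\section{Goldstino interactions vs.\ mass splittings}\label{GT}

The on-shell vertex of a goldstino with a scalar $\phi$ and a fermion $\psi$ is $g_G\,(m_\phi^2-m_\psi^2)/f$. Here $g_G$ is a form factor of the supercurrent at zero momentum transfer \cite{CL}. In the MSSM it is the overlap $g_G^{\rm mix}$ between $\phi$ and the superpartner of $\psi$, computed from the mixing matrices. Ref.~\cite{DPT} stressed that no symmetry fixes $g_G$, and proposed the operator $[XD^\alpha H_1D_\alpha H_2]_D/M^2$ as a correction of relative order $\epsilon$. We now show that in case i), at tree level,
\be\label{gG}
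g_G=g_G^{\rm mix}+O(\epsilon^2)\ .
\ee
We assume that the neutralinos and the physical scalars are massive at zeroth order, so that the vacuum and the goldstino eigenstate can be expanded in $\epsilon$.

At zeroth order $G$ is free. Any amplitude with an external goldstino therefore contains a vertex, or a mixing factor, of order at least one. The leading terms of the second-order operators do not contain $G$, and family V starts at third order. None of these operators can contribute to a one-goldstino amplitude before third order. Through relative order $\epsilon$, such amplitudes are those of the two-derivative theory defined by (\ref{Lzero}) and (\ref{Lone}).

In a two-derivative theory with K\"ahler metric $K_{i\bar\jmath}$ and gauge kinetic function $f_{ab}$, the supercurrent consists of
\be
K_{i\bar\jmath}\,\partial_\nu\bar\phi^{\bar\jmath}\,\sigma^\nu\bar\sigma^\mu\psi^i\ ,\qquad {\rm Re}f_{ab}\,F^a_{\nu\rho}\,\sigma^{\nu\rho}\sigma^\mu\bar\lambda^b\ ,
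\ee
and terms of the form $\sigma^\mu$ times a spinor. The last do not contribute to $g_G$, which multiplies the sum of the two momenta in the matrix element. The vacuum values of $K_{i\bar\jmath}$ and ${\rm Re}f_{ab}$ also normalize the kinetic terms of both bosons and fermions. The bilinear part of the current is thus the canonical one, and $g_G=g_G^{\rm mix}$. The operators we have left out change the masses and mixings only at relative order $\epsilon^2$, which proves (\ref{gG}).

The operator proposed in \cite{DPT} is no exception. On shell it is proportional to $[XD^2(H_1H_2)]_D$, so it is removed by (\ref{n1}). Besides the goldstino vertex found there, it contains the kinetic mixing $F_X\,\partial h_1\!\cdot\!\partial h_2$. This changes the physical Higgs mass matrix at the same order.

The estimate (\ref{gG}) cannot be improved. Take a chiral superfield with a massless fermion, omit the gauge fields, and add to its kinetic term
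\be
-\frac{m_0^2}{f^2}\,[\bar X\bar\Phi\,X\Phi]_D+\frac c{M^4}\,[\partial_\mu(\bar X\bar\Phi)\,\partial^\mu(X\Phi)]_D\ .
\ee
At $x=0$, the $F$-component of $X\Phi$ is $-f\hat\phi$, with $\hat\phi=\phi+G\psi/f$. To first order in $G$, the terms containing the scalar are
\be
(1+c\,\epsilon^2)\,|\partial\hat\phi|^2-m_0^2\,|\hat\phi|^2-\frac1f\big(\partial_\mu\hat\phi^\dagger\,\partial^\mu(G\psi)+\hc\big)\ .
\ee
Normalizing $\hat\phi$ gives $g_G=(1+c\,\epsilon^2)^{-1/2}$. So $g_G$ is indeed a free parameter, as argued in \cite{DPT}, but it first deviates at relative order $m^4/f^2$.

\section{Conclusions}

We have reduced the effective Lagrangian of the MSSM coupled to a goldstino superfield to an irreducible form, valid to all orders in $m^2/f$. Every coupling of the MSSM fields and the undifferentiated sgoldstino has its own superfield operator. The order at which it appears follows from whether the coupling is supersymmetric, chiral or neither, apart from the exception described by family IV.

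The Lagrangian is explicit through second order, where the Higgs couplings to gauge bosons and the four-fermion interactions arise. First order already requires operators of dimension seven, and these change the sgoldstino--Higgs mixing by an amount of order one. Second order requires dimension eight and goes beyond the two-derivative theory. The goldstino couplings (\ref{gG}) and the sum rule (\ref{sumrule}) have no first-order corrections, which makes them the natural observables for measuring a low SUSY breaking scale.

Two points remain open. For the derivative couplings of the goldstino multiplet, which start at third order, we have given an explicit spanning set but no closed rule for selecting a basis from it. For a nilpotent $X$, we have classified only the couplings that contain no goldstino.

\appendix
\section{Details of the reduction}\label{appA}

\paragraph{Short multiplets.} The building blocks carry the following values of $(\tau,\bar\tau)$:
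\be\label{tau}
\Phi:(2,0)\ ,\quad W_\alpha:(3,0)\ ,\quad D_\alpha\Phi:(1,2)\ ,\quad D_{(\alpha}W_{\beta)}:(2,2)\ ,\quad \partial:(1,1)\ .
\ee
Conjugation exchanges the two entries. The operators with $\bar\tau=0$ are the polynomials in $\Phi$ and $W_\alpha$. A scalar of right type $\bA$ has $\bar\tau=2$. It is therefore a sum of such polynomials multiplied by either
\begin{enumerate}
\item one of $\bar\Phi$, $D_\alpha\Phi$, $D_{(\alpha}W_{\beta)}$, or
\item two of $\bar D_{\dot\alpha}\bar\Phi$, $\partial_{\alpha\dot\alpha}\Phi$, $\partial_{\alpha\dot\alpha}W_\beta$, with their dotted indices contracted.
\end{enumerate}
The other single factors with $\bar\tau=2$ have $\bar j=1$ and cannot occur.

On shell, the three factors in the second list are $\bar D$ of the three in the first. A contracted pair is then $\bar D^2$ of a product, and drops out of $[X^n\cO]_D$.

For a term of the first kind, we write $[X^n\cO]_D=[X^n\bar D^2\cO]_F$, where $\bar D^2$ acts on the single non-chiral factor. A term with $\bar D^2\bar\Phi$ is removed by a chiral shift of $\Phi$. In the other two cases, $\bar D^2D_\alpha\Phi\propto W_\alpha\Phi$ and $\bar D^2D_\alpha W_\beta\propto\{W_\alpha,W_\beta\}$ give $F$-terms with one more superfield. This proves (\ref{short}).

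\paragraph{The order of family V.} The second term of (\ref{V}) has $\dim\cU\ge4$, and the third has $\dim w\ge2$. By (\ref{order}), both have order at least three. The first term has
\be
N=\dim\cY-2+(n+\bar n-\nu)\ ,
\ee
where $\nu$ counts how many of $n$ and $\bar n$ are nonzero. A gauge invariant vector made of MSSM fields has dimension at least three. Hence $\dim\cY\ge5$, unless $\cY$ is $\partial X\!\cdot\!\partial X$, its conjugate, or $\partial X\!\cdot\!\partial\bar X$. An order below three requires one of these, together with $n,\bar n\le1$.

On shell, $X^n\,\partial X\!\cdot\!\partial X\propto\Box X^{n+2}$. Multiplied by $1$ or $\bar X$, this is a total derivative. Similarly, $X^n\bar X^{\bar n}\,\partial X\!\cdot\!\partial\bar X$ is proportional to $\partial X^{n+1}\!\cdot\partial\bar X^{\bar n+1}$, which is a total derivative if $n=0$ or $\bar n=0$. For $n=\bar n=1$, integration by parts gives a multiple of $[X^2\,\partial\bar X\!\cdot\!\partial\bar X]_D$, which has order three. All terms of lower order can thus be dropped from family V.

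\section{The set of second-order operators}\label{appB}

The condition $\delta+\nu\le6$ restricts us to the following superprimaries and their conjugates: chiral scalars with $\Delta\le5$, other scalars with $\Delta\le4$, and spin $(\frac12,0)$ superprimaries of left type $\tL$ with $\Delta\le7/2$. A vector superprimary contains a scalar only if it is of type $\tL\bL$. By (\ref{tau}), $\tau-2j$ and $\bar\tau-2\bar j$ are even, so type $\tL\bL$ requires $\Delta\ge4+j+\bar j$. Only the scalars $\bar\Phi\bar\Phi\Phi\Phi$ of this type contribute. The remaining entries of table \ref{tab1} have $\bar\tau=0$ or $2$, and follow from the description in appendix \ref{appA} after descendants are discarded. The multiplicities are as follows.

\begin{itemize}
\item $J$ has $5\times9$ matter and 2 Higgs bilinears.
\item In $w_4$, the two $Q$'s of $QU^cQD^c$ form an $SU(2)$ singlet. This leaves $6+3$ color and flavor structures, times 9 flavors of $U^cD^c$.
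\item In $a_4$, the operators $\bar\Phi\Phi H_1H_2$ have two contractions for $Q$ and $L$, and one for $U^c$, $D^c$, $E^c$, $H_1$ and $H_2$. This gives $7\times9+2=65$. Of the four operators $HD^\alpha HW_\alpha$, two are the descendants $D^\alpha w_\alpha$.
\item In $a_\alpha$, the operators $\bar\Phi W_\alpha\Phi$ number $47$, $20$ and $27$ for $U(1)$, $SU(2)$ and $SU(3)$. Of the 81 operators $\Phi\Phi D_\alpha\Phi$, 27 are descendants of $w_3$.
\item The number of $\cO_4$ is $\sum_rn_r^2$, where $n_r$ is the multiplicity of each representation, with given baryon and lepton number, among the products $\Phi\Phi$. We evaluate it next.
\end{itemize}

Among pairs of matter fields, $QQ$ gives 90. The pairs $U^cU^c$, $D^cD^c$ and $LL$ give 45 each, and $E^cE^c$ gives 36. The pairs $QU^c$, $QL$ and $U^cD^c$ give 162 each. The pairs $QE^c$, $U^cL$, $U^cE^c$, $D^cL$, $D^cE^c$ and the octet $QD^c$ give 81 each. The color singlet $QD^c$ and $LE^c$ share a representation and give $18^2=324$. The sum is 1557. It equals the number of Standard Model four-fermion operators with two left-handed and two right-handed Weyl fields \cite{AJMT}, as it must.

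Among matter--Higgs pairs, twelve representations occur three times each. One more, shared by $U^cH_2$ and $D^cH_1$, occurs six times. These give $12\times9+36=144$. The four Higgs pairs bring the total to 1705.

Applying (\ref{nu}), (\ref{families}) and (\ref{IV}) to table \ref{tab1} gives table \ref{tab2}.

\begin{table}[h]
\centering
\begin{tabular}{cclr}
\hline
family & $d$ & operators & real parameters\\
\hline
I & 6 & $[w_5]_F,\ [\cO_4]_D$ & $62+1705$\\
II & 7 & $[Xw_5+X^2w_4+X^3w_3+X^4w_2+X^6]_F$ & $452$\\
II & 7 & $[X\cO_4+X\bar a_4+X^2\bar a_3+X^2\bar w_3+X^3\bar w_2]_D$ & $3660$\\
III & 8 & $[X\bar X(\cO_4+a_4+D^\alpha a_\alpha+D^\alpha w_\alpha)]_D$ & $1705+434$\\
III & 8 & $[X^2\bar X(\bar w_3+D^2w_2+a_3+\bar a_3)]_D$ & $170$\\
III & 8 & $[X^3\bar X(\bar w_2+J)+X^2\bar X^2(w_2+J)]_D$ & $96+49$\\
III & 8 & $[X^4\bar X^2+X^3\bar X^3]_D$ & $3$\\
IV & 7 & $[XD^\alpha a_\alpha]_D$ & $296$\\
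\hline
 & & total & 8632\\
\hline
\end{tabular}
\caption{\small The operators that first appear at second order, with coefficients $c/M^{d-4}$.}\label{tab2}
\end{table}

A two-derivative Lagrangian is reduced by holomorphic redefinitions alone, and so stays two-derivative. It cannot produce the $D$-terms in table \ref{tab2} that contain a field strength or a superderivative. These are $X\bar a_4$ and $X\bar Xa_4$ (2 each), $X^2\bar w_3$ and $X^2\bar X\bar w_3$ (3 each), $X\bar XD^\alpha w_\alpha$ (2), $X^2\bar XD^2w_2$ (1), and $X\bar XD^\alpha a_\alpha$ and $XD^\alpha a_\alpha$ (148 each). They have 309 complex coefficients, which are the 618 real parameters quoted in section \ref{pheno}.

\end{document}
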